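# Conilpotent coalgebras and the Francis–Gaitsgory conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francis and Gaitsgory conjectured that topological Quillen homology identifies pronilpotent operad algebras with conilpotent divided power coalgebras. Heuts disproved this, leaving open what the ∞-category of conilpotent coalgebras is. We determine it under a finiteness condition that holds for finitely generated Koszul operads in characteristic zero, for the associative operad over any base, and for the $p$-local spectral Lie operad. Conilpotent coalgebras form a full subcategory of all coalgebras, as Gaitsgory and Rozenblyum conjectured, and over a field membership is detected on homology. This yields a Koszul duality equivalence between all conilpotent coalgebras and an explicit category of complete filtered algebras, with no connectivity hypothesis. The filtration is necessary: some two-dimensional conilpotent coalgebras are not the Quillen homology of any algebra.

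## 1. Introduction

Let $\mathcal C$ be a presentable stable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable. Symmetric sequences are concentrated in arities $k\ge1$. Operads and cooperads are reduced, meaning that their arity one term is the unit. For a symmetric sequence $A$ and $X\in\mathcal C$, put
$$A_kX=(A(k)\otimes X^{\otimes k})_{h\Sigma_k},\qquad AX=\bigoplus_k A_kX,\qquad \widehat AX=\prod_k A_kX .$$
Let $\kappa\colon AX\to\widehat AX$ be the canonical map.

For a cooperad $K$, let $\mathrm{Conil}_K$ be the ∞-category of coalgebras over the comonad $X\mapsto KX$. These are the ind-conilpotent divided power coalgebras of [FG]. Let $\mathrm{Coalg}_K$ be the ∞-category of all divided power coalgebras [H1], whose structure maps have the form $(\gamma_k)\colon C\to\widehat KC$. There is a comparison functor
$$\iota\colon \mathrm{Conil}_K\to\mathrm{Coalg}_K .$$

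For an operad $\mathcal O$, topological Quillen homology $Q\colon\mathrm{Alg}_{\mathcal O}\to\mathcal C$ is left adjoint to the trivial algebra functor $U$. The comonad $QU$ is given by the bar cooperad $K=B\mathcal O$, so $Q$ lifts to an adjunction
$$Q\colon \mathrm{Alg}_{\mathcal O}\rightleftarrows\mathrm{Conil}_{B\mathcal O}:\mathrm{prim}.$$
Its unit is the TQ-completion $X\to \operatorname{Tot}(UQ)^{\bullet+1}X$. Francis and Gaitsgory conjectured that $Q$ is an equivalence from pronilpotent algebras onto $\mathrm{Conil}_{B\mathcal O}$ [FG, 3.4.5]. Gaitsgory and Rozenblyum conjectured, in characteristic zero, that $\iota$ is fully faithful [GR, Ch. 6, §2].

### Previous results

The Koszul duality equivalence holds in pronilpotent categories [FG, 4.1.2] and for $0$-connected algebras over connective operads [CH1]. Nilpotent algebras are retracts of their TQ-completions [CH2]. Zhang [Z] proved that pronilpotent algebras are TQ-local, and asked whether they are TQ-complete.

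The strongest general result is due to Heuts [H1]. He showed that the unit of the adjunction with left adjoint $\iota Q$ is the nilpotent completion
$$X\to\lim_n\,\tau_n\mathcal O\circ_{\mathcal O}X,$$
where $\tau_n$ is truncation to arities at most $n$. He deduced an equivalence between nilcomplete algebras and conilcomplete coalgebras. He also showed that $Q$ need not be fully faithful on pronilpotent algebras.

That equivalence does not describe $\mathrm{Conil}_K$. Heuts notes that it is unclear whether $\iota$ is fully faithful even for rational cocommutative coalgebras [H1, §2]. Petersen, Roca i Lucio and Yalin [PRY], citing Chen, explain that strict conilpotent dg coalgebras up to quasi-isomorphism do not model $\mathrm{Conil}_K$. They also give counterexamples to the full faithfulness of some of the comparison functors between these categories of coalgebras.

### New results

Call a nonnegatively graded cochain complex in an additive category **$s$-acyclic** if it has a null-homotopic endomorphism that is invertible in degrees $\le s$. Let $\Omega^\bullet K$ be the cosimplicial cobar construction, so that $\Omega^sK=K^{\circ s}$. We regard its arity $k$ part as a cochain complex in the homotopy category $h\mathrm{Fun}(B\Sigma_k,\mathcal C)$. Our finiteness condition is:

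> **(F)** For each $s$, the complex $\Omega^\bullet K(k)$ is $s$-acyclic for all but finitely many $k$.

**Proposition 1.1.** *The cooperad $B\mathcal O$ satisfies (F) in each of the following cases.*

1. *$\mathcal C$ is linear over a field of characteristic zero, and $\mathcal O$ is a finitely generated Koszul operad over that field. Examples are the commutative, Lie and Poisson operads.*
2. *$\mathcal C$ is arbitrary and $\mathcal O=\mathrm{Ass}$.*
3. *$\mathcal C$ is $p$-local and $\mathcal O$ is the spectral Lie operad, so that $B\mathcal O$ is the commutative cooperad.*

Call a coalgebra with underlying object $C$ **homotopy conilpotent** if its structure map is homotopic to $\kappa\Delta$, for some $\Delta\colon C\to KC$ that is counital and coassociative in $h\mathcal C$. No higher coherences are required.

Over a field, $\kappa$ is injective on homology for every symmetric sequence, so the two identities for $\Delta$ are automatic. The condition then says that *each homology class is killed by all but finitely many $\gamma_k$*.

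**Theorem A.** *If $K$ satisfies (F), then $\iota\colon\mathrm{Conil}_K\to\mathrm{Coalg}_K$ is fully faithful. Its essential image consists of the homotopy conilpotent coalgebras.*

*Conversely, let $\mathcal C$ be the derived category of a field of characteristic zero, and let $K$ have zero differential. If $\iota$ is fully faithful, then $K$ satisfies (F).*

This proves the Gaitsgory–Rozenblyum conjecture for cocommutative, coassociative and Lie coalgebras. It also determines exactly which cooperads with zero differential satisfy that conjecture.

Call a complete filtered $\mathcal O$-algebra $Z=(F^1Z\leftarrow F^2Z\leftarrow\cdots)$ **quasi-free** if $\operatorname{gr}Z$ is freely generated by $\operatorname{gr}^1Z$. Its generators $\operatorname{gr}^1Z$ then carry a $B\mathcal O$-coalgebra structure (§5). The next theorem replaces the Francis–Gaitsgory conjecture while keeping its entire coalgebra side.

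**Theorem B.** *Suppose that $B\mathcal O$ satisfies (F). There is an equivalence*
$$\mathcal Z\colon\ \mathrm{Conil}_{B\mathcal O}\ \xrightarrow{\ \simeq\ }\ \left\{\begin{array}{c}\text{quasi-free complete filtered }\mathcal O\text{-algebras}\\ \text{with homotopy conilpotent generators}\end{array}\right\}.$$
*The underlying object of a coalgebra $D$ is $\operatorname{gr}^1\mathcal Z(D)$, and $\mathrm{prim}\,D\simeq F^1\mathcal Z(D)$. Moreover, TQ-completion and nilpotent completion agree on every $\mathcal O$-algebra.*

Heuts proved the last assertion for operads whose trivial algebras are nilcomplete [H1, 11.1]. The spectral Lie case appears to be new, and it answers Question (A2) of [H3]:

**Corollary 1.2.** *For every $v_n$-periodic homotopy type, the Bousfield–Kan completion with respect to stabilization agrees with the limit of the Goodwillie tower of the identity.*

Finally, no choice of a subcategory of unfiltered algebras can repair the original conjecture.

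**Theorem C.** *Let $\mathcal C$ be the derived category of a field $\mathbb F$.*

1. *Let $\mathcal O$ be $\mathrm{Ass}$, or $\tau_5\mathrm{Ass}$, or, in characteristic zero, $\mathrm{Com}$. Some object of $\mathrm{Conil}_{B\mathcal O}$ with two-dimensional homology is not equivalent to $QX$ for any algebra $X$. For $\mathcal O=\mathrm{Ass}$, the functor $\mathrm{prim}$ is not conservative.*
2. *There is an operad with a two-dimensional nilpotent algebra that is not TQ-complete.*

Part 2 answers Zhang's question negatively even for nilpotent algebras. The truncated case of the conjecture is listed as known in [Z, §1], on the basis of [H4, §6.1]. The coalgebras in [H4] are defined by a different, inductive construction; part 1 concerns coalgebras over the comonad $QU$.

We do not prove (F) for $E_n$-algebras with $2\le n\le\infty$ in spectra or in positive characteristic. Remark 5.3 treats connective $E_\infty$-ring spectra without it.

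## 2. Completed coalgebras

We need Theorem A in two models for coalgebras, so we isolate what they share. A **completed model** consists of the following data.

* An ∞-category $\mathcal D$ with an action $(A,P)\mapsto A[P]$ of symmetric sequences in $\mathcal C$, under the composition product.
* A fully faithful functor $c\colon\mathcal C\to\mathcal D$ with right adjoint $m$. The functor $c$ is oplax equivariant, with structure maps $\varphi\colon c(AX)\to A[cX]$.
* Equivalences $mA[cX]\simeq\widehat AX$, natural in $A$ and $X$, under which the adjoint of $\varphi$ is $\kappa$.

A **completed coalgebra** is a coalgebra for the comonad $K[-]$ whose underlying object has the form $cC$. Its coaction is adjoint to a map $C\to\widehat KC$, so homotopy conilpotence makes sense. The oplax structure lifts $c$ to a conservative functor $\iota$ from $\mathrm{Conil}_K$ to completed coalgebras.

**The pro-model.** Take $\mathcal D=\mathrm{Pro}(\mathcal C)$, with $c$ the inclusion and $m=\lim$. The functor $A[-]$ preserves cofiltered limits and sends $cX$ to the pro-object $\{\bigoplus_{k\le n}A_kX\}_n$. Completed coalgebras in this model are the objects of $\mathrm{Coalg}_K$; see [H1, Appendix A].

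**The filtered model.** Let $\mathrm{Fil}$ be the category of diagrams $F^1\leftarrow F^2\leftarrow\cdots$ in $\mathcal C$, with Day convolution. It is the tensor ideal of nonnegatively filtered objects with $\operatorname{gr}^0=0$.

The functor $F^1\colon\mathrm{Fil}\to\mathcal C$ is $\mathcal C$-linear and preserves tensor products and colimits. It is therefore equivariant, and its left adjoint
$$cX=(X\leftarrow0\leftarrow0\leftarrow\cdots)$$
is oplax equivariant. Take $\mathcal D=\widehat{\mathrm{Fil}}$, the localization consisting of objects with $\lim F^n=0$, and take $m=F^1$. After completion we have $F^nA[cX]=\prod_{k\ge n}A_kX$, so this is a completed model.

## 3. The embedding theorem

**Theorem 3.1.** *Suppose that $K$ satisfies (F). In every completed model, $\iota$ is fully faithful, and its essential image consists of the homotopy conilpotent coalgebras.*

We will compute the right adjoint of $\iota$ on a homotopy conilpotent coalgebra as a totalization. The main point is that this totalization is controlled by the homotopy category.

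Write $I$ for the unit symmetric sequence. Write $\delta$, $\varepsilon$ and $\eta\colon I\to K$ for the comultiplication, counit and coaugmentation of $K$.

### Cosimplicial objects in the homotopy category

Call a map of cosimplicial objects of $h\mathcal C$ a **weak equivalence** if $[-,T]$ takes it to a quasi-isomorphism for every $T\in\mathcal C$.

**Lemma 3.2.**

1. *Every functor $h\mathcal C\to h\mathcal C$, additive or not, preserves weak equivalences.*
2. *Let $R^\bullet$ be a cosimplicial object of $\mathcal C$. Suppose there is a weak equivalence in $h\mathcal C$ from a constant object $C$ to $R^\bullet$. Then $\operatorname{Tot}R^\bullet\simeq C$ compatibly with the maps to $R^0$, and every endofunctor of $\mathcal C$ preserves this totalization.*
3. *If $R^\bullet$ in (2) underlies a cosimplicial object of $\mathrm{Conil}_K$, then that object has a limit, and the forgetful functor preserves it.*

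*Proof.* (1) By the Yoneda embedding, a weak equivalence gives a quasi-isomorphism between degreewise projective simplicial objects in the category of additive functors $h\mathcal C\to\mathrm{Ab}$. By the Dold–Kan correspondence this is a simplicial homotopy equivalence [DP]. The original map is thus a cosimplicial homotopy equivalence. Such equivalences are defined by identities between composites, so every functor preserves them.

(2) By the same observation, $H^s[\Sigma^tT,R^\bullet]$ vanishes for $s>0$ and equals $[\Sigma^tT,C]$ for $s=0$. The Bousfield–Kan spectral sequence for the mapping spectrum from $T$ therefore collapses and converges completely. It gives
$$[T,\operatorname{Tot}R^\bullet]\cong H^0[T,R^\bullet]\cong[T,C].$$
This proves the first claim, and shows that the coaugmentation $\operatorname{Tot}R^\bullet\to R^\bullet$ is a weak equivalence. By (1) it remains one after applying an endofunctor $G$. The same spectral sequence now gives $G\operatorname{Tot}R^\bullet\simeq\operatorname{Tot}GR^\bullet$.

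(3) Let $\mathcal E$ be the category of coaugmented cosimplicial objects of $\mathcal C$ that every endofunctor takes to a limit diagram. The restriction $\mathcal E\to\mathrm{Fun}(\Delta,\mathcal C)$ is fully faithful and equivariant for $\mathrm{End}(\mathcal C)$. Hence the $K$-coalgebra structure on $R^\bullet$ extends to its coaugmented limit diagram. The result is a limit diagram of coalgebras, by (2) and the natural formula
$$\mathrm{Map}_{\mathrm{Conil}_K}(D,D')\simeq\operatorname{Tot}\mathrm{Map}_{\mathcal C}(D,K^{\circ\bullet}D').\qquad\square$$

### Sums and products in the cobar complex

Fix a homotopy conilpotent completed coalgebra $E$ with underlying object $cC$, and choose $\Delta\colon C\to KC$ as in the definition. The coaction of $E$ is then $\varphi\circ c\Delta$ in $h\mathcal D$.

Let $\mathcal K$ be the co-Kleisli category of the comonad $A\mapsto A\circ K$ on the homotopy category of symmetric sequences. A morphism $f\colon A\rightsquigarrow B$ is a homotopy class $A\circ K\to B$. Equivalently, it is a map $A\circ K\to B\circ K$ of right comodules in the homotopy category. Since $-\circ K$ is additive, so is $\mathcal K$.

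The **linear part** of $f$ is its restriction $f_0\colon A\to B$ along $A\circ\eta$. Taking linear parts is a full additive functor. We need two further properties.

**(a)** Every morphism $A\rightsquigarrow B$ restricts to a morphism $A_{>n}\rightsquigarrow B_{>n}$ between the summands of arity greater than $n$. Indeed, $A_{>n}\circ K$ is concentrated in arities greater than $n$.

**(b)** If $f_0$ is invertible, so is $f$. To see this, decompose $(A\circ K)(k)$ and $(B\circ K)(k)$ according to the arity $j\le k$ of the first factor. By (a), the comodule map is a finite triangular matrix. Its diagonal entries are induced by the maps $f_0(j)$.

Define additive functors $V,\widehat V\colon\mathcal K\to h\mathcal C$ by $V(A)=AC$ and $\widehat V(A)=mA[cC]=\widehat AC$. On a morphism $f$, they are given respectively by
$$AC\xrightarrow{A\Delta}(A\circ K)C\xrightarrow{f}BC$$
and by applying $m$ to
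$$A[cC]\xrightarrow{A[\text{coaction}]}(A\circ K)[cC]\xrightarrow{f}B[cC].$$
Functoriality follows from the coalgebra identities. Since the coaction is $\varphi\circ c\Delta$ and $\varphi$ is compatible with composition, $\kappa$ is a natural transformation $V\to\widehat V$.

The two-sided cobar construction of $(I,K,K)$ is a cosimplicial object $A^\bullet$ of $\mathcal K$, with $A^s=K^{\circ s}$. Its structure maps are as follows:

* $\partial^0$ inserts $\eta$ on the left;
* $\partial^i$, for $1\le i\le s$, applies $\delta$ to the $i$th factor;
* $\partial^{s+1}$ is the identity map $A^s\circ K\to A^{s+1}$;
* the codegeneracies apply $\varepsilon$.

Its linear part is $\Omega^\bullet K$. Put $V^\bullet=V(A^\bullet)$ and $\widehat V^\bullet=\widehat V(A^\bullet)$.

**Lemma 3.3.** *If (F) holds, then $\kappa\colon V^\bullet\to\widehat V^\bullet$ is a weak equivalence.*

*Proof.* Fix $s$, and choose $n$ such that $\Omega^\bullet K(k)$ is $s$-acyclic for all $k>n$. By (a), there is a degreewise split exact sequence of complexes in $\mathcal K$
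$$0\to A^\bullet_{>n}\to A^\bullet\to A^\bullet_{\le n}\to0 .$$
Let $d$ be the differential of $A^\bullet_{>n}$. By the choice of $n$, there is a homotopy $h_0$ on the linear part such that $d_0h_0+h_0d_0$ is invertible in degrees $\le s$. Lift $h_0$ to morphisms $h$ in $\mathcal K$. By (b), $dh+hd$ is invertible in degrees $\le s$.

Thus $A^\bullet_{>n}$ is $s$-acyclic, and so are its images under the additive functors $V$ and $\widehat V$. After applying $[-,T]$, both images have zero homology in degrees $\le s$.

On $A^\bullet_{\le n}$ the map $\kappa$ is an isomorphism, because finite sums are products. The long exact sequences show that $[\kappa,T]$ is an isomorphism on homology in degrees less than $s$. Since $s$ was arbitrary, the lemma follows. $\square$

This is the only use of (F) in the proof.

### A resolution by conilpotent coalgebras

For $P\in\mathcal D$ and $D\in\mathrm{Conil}_K$, the universal properties of cofree coalgebras give
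$$\mathrm{Map}(\iota D,K[P])\simeq\mathrm{Map}_{\mathcal C}(D,mP)\simeq\mathrm{Map}_{\mathrm{Conil}_K}(D,KmP).\tag{1}$$
Let $\lambda\colon KmP\to mK[P]$ be the mate of $\varphi$. Under (1), a coalgebra map $K[P]\to K[P']$ with projection $g\colon K[P]\to P'$ induces the coalgebra map $KmP\to KmP'$ with projection $m(g)\lambda$. In particular, $K[u]$ induces $K(mu)$, and the comultiplication of $K[P]$ induces $K(\lambda)\delta$.

The coalgebra $E$ is the limit of its standard resolution by the cofree coalgebras $K[K^{\circ s}[cC]]$. By (1) and the Yoneda lemma, we obtain a cosimplicial object $R^\bullet$ of $\mathrm{Conil}_K$ with
$$R^s=K\widehat V^s,\qquad \mathrm{Map}(\iota D,E)\simeq\operatorname{Tot}\mathrm{Map}(D,R^\bullet),\tag{2}$$
naturally in $D$. In $h\mathcal C$, its zeroth coface is $K(\lambda)\delta$. Every other coface, and every codegeneracy, is $K$ applied to the corresponding map of $\widehat V^\bullet$.

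**Lemma 3.4.** *The map $\Delta\colon C\to KC=R^0$ defines a weak equivalence from the constant object $C$ to $R^\bullet$ in $h\mathcal C$.*

*Proof.* Let $S^\bullet$ be the standard resolution of the coalgebra $(C,\Delta)$ in $h\mathcal C$, so that $S^s=KV^s$. The coaugmented object $C\to S^\bullet$ is split.

The maps $K(\kappa)\colon S^s\to R^s$ form a cosimplicial map. For the zeroth coface this follows from the identity $\kappa_{K\circ A}=\lambda\circ K(\kappa_A)$, which expresses the compatibility of $\varphi$ with composition. For the other structure maps it follows from naturality of $\kappa$. It remains to prove that $S^\bullet\to R^\bullet$ is a weak equivalence.

Filter both objects by the arity of the outer copy of $K$:
$$R^s_{\le r}=\bigoplus_{k\le r}K_k\widehat V^s,\qquad S^s_{\le r}=\bigoplus_{k\le r}K_kV^s .$$
The map $\delta$ sends $K_kX$ into $\bigoplus_{j\le k}K_j(KX)$. Since $K$ is reduced, the counit identity shows that the component with $j=k$ is $K_k(\eta)$. Also $\lambda\eta=\partial^0$ on $\widehat V^\bullet$. These are therefore degreewise split filtrations by cosimplicial objects, and the map on the $r$th quotients is
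$$K_r(\kappa)\colon K_r(V^\bullet)\to K_r(\widehat V^\bullet).$$
This is a weak equivalence by Lemmas 3.3 and 3.2(1). By induction, so is each map $S^\bullet_{\le r}\to R^\bullet_{\le r}$.

Finally, $[R^\bullet,T]$ and $[S^\bullet,T]$ are the limits of the towers of surjections $[R^\bullet_{\le r},T]$ and $[S^\bullet_{\le r},T]$. The Milnor exact sequence finishes the proof. $\square$

*Proof of Theorem 3.1.* By Lemmas 3.4 and 3.2, the object $R^\bullet$ has a limit $L$ in $\mathrm{Conil}_K$. Its underlying object is $C$, and the map $L\to R^0$ is $\Delta$. By (2) there is a map $e\colon\iota L\to E$ inducing equivalences
$$\mathrm{Map}(D',L)\simeq\mathrm{Map}(\iota D',E)\qquad\text{for all }D'.\tag{3}$$

The composite $\iota L\to E\to K[cC]$ agrees with $\iota L\to\iota R^0\to K[cC]$. Composing with the counit shows that the underlying map of $e$ is $c(\varepsilon\Delta)$, which is an equivalence. Hence every homotopy conilpotent coalgebra lies in the essential image of $\iota$. The converse is immediate.

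Now take $E=\iota D$. By (3), there is a map $u\colon D\to L$ with $e\circ\iota u\simeq\mathrm{id}$. Since $e$ is an equivalence and $\iota$ is conservative, $u$ is an equivalence. Then (3) says that $\iota$ is fully faithful. $\square$

Applied to the pro-model, this proves the first part of Theorem A.

## 4. The finiteness condition

Condition (F) is preserved by colimit-preserving symmetric monoidal functors. It is an operadic relative of the condition used by Positselski [P] to compare comodules with modules.

### Characteristic zero

Over a field $\mathbb F$ of characteristic zero, $h\mathrm{Fun}(B\Sigma_k,\mathrm{Mod}_{\mathbb F})$ is the semisimple category of graded representations. If $K$ has zero differential, (F) therefore says that for each $s$ the cohomology $H^s(\Omega^\bullet K(k))$ vanishes for almost all $k$.

*Proof of Proposition 1.1(1).* The cooperad $B\mathcal O$ is equivalent to the Koszul dual cooperad $K$, which has zero differential. The cosimplicial cobar complex is quasi-isomorphic to the usual cobar complex of trees, by the dual of [F, 4.1.8]. By Koszulness, $H^s(\Omega^\bullet K)$ is the part of $\mathcal O$ spanned by composites of $s$ generators. If the generators have arity at most $b$, this vanishes in arities above $1+s(b-1)$. $\square$

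*Proof of the converse in Theorem A.* Suppose that for some $s$ we have $H^s(\Omega^\bullet K(k))\ne0$ for infinitely many $k$. Let $W$ be a graded vector space that is infinite-dimensional in every degree. Give $\mathbb F$ and $W$ their trivial coalgebra structures.

By the cobar formula for mapping spaces, $\mathrm{Map}(\mathbb F,W)\to\mathrm{Map}(\iota\mathbb F,\iota W)$ is the map of underlying spaces of
$$\operatorname{Tot}(\Omega^\bullet K)W\to\operatorname{Tot}\widehat{\Omega^\bullet K}\,W .$$
All internal differentials vanish. So the map on $\pi_0$ has as a direct factor the internal degree $s$ part of
$$\bigoplus_kH^s(\Omega^\bullet K(k))\otimes_{\Sigma_k}W^{\otimes k}\longrightarrow\prod_kH^s(\Omega^\bullet K(k))\otimes_{\Sigma_k}W^{\otimes k}.$$
In each degree, $W^{\otimes k}$ contains a regular representation of $\Sigma_k$. Thus infinitely many factors are nonzero in degree $s$, and the map is not surjective. $\square$

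### The associative operad

*Proof of Proposition 1.1(2).* It suffices to work in spectra. The operad $\mathrm{Ass}$ and its bar construction $K$ are induced from nonsymmetric sequences, and the nonsymmetric bar construction is $S^{k-1}$ in arity $k$. Hence $\Omega^\bullet K(k)$ is induced from a complex of finite sums of copies of $S^{k-1}$ in $h\mathrm{Sp}$.

Such a complex is the same as a complex of finitely generated free abelian groups. By Koszulness of the associative operad over $\mathbb Z$ [F], its cohomology is $\mathbb Z$, concentrated in degree $k-1$. It is therefore homotopy equivalent to that cohomology, and so it is $(k-2)$-acyclic. $\square$

### The spectral Lie operad

We need a connectivity bound for fixed points of partition posets. These fixed points are studied in [ADL] and [AB]. We prove the bound directly, using the complementation method of Björner and Walker [BW].

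Order equivalence relations by inclusion, and write $\hat0$ for equality. We regard the empty space as $S^{-1}$ and allow empty wedges.

**Lemma 4.1.** *Let a finite $p$-group $H$ act on a finite set $X$, and let $\theta\neq\hat0$ be an invariant equivalence relation. In the lattice of invariant equivalence relations, the open interval $(\hat0,\theta)$ is homotopy equivalent to a wedge of spheres of dimension at least*
$$\log_p\bigl(|X|/|X/\theta|\bigr)-2 .$$

*Proof.* We first find an invariant relation $a$, with $\hat0<a\le\theta$, having the following property.

> $(*)$ For every invariant $\nu\le\theta$, either $a\le\nu$, or $\nu\vee a$ covers $\nu$ and $|X/\nu|\le p\,|X/(\nu\vee a)|$.

Suppose first that some $x$ has stabilizer $H_x$ strictly smaller than the stabilizer $B$ of its $\theta$-class. Choose a chain of normal subgroups of $B$, from $1$ to $B$, with successive indices $p$. Let $N$ be the first one not contained in $H_x$. Let $a$ be the invariant relation generated by $x\sim nx$ for $n\in N$.

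The stabilizer $H_\nu$ of the $\nu$-class of $x$ lies between $H_x$ and $B$. Passing from $X/\nu$ to $X/(\nu\vee a)$ replaces the orbit $H/H_\nu$ by $H/H_\nu N$ and changes nothing else. The index $[H_\nu N:H_\nu]$ is $1$ or $p$, which proves $(*)$.

Otherwise, every orbit of $X$ maps injectively to $X/\theta$. Choose distinct $\theta$-equivalent points $x,x'$, and let $a$ be generated by $x\sim x'$. If their classes in $X/\nu$ are distinct, those classes have the same stabilizer and lie in different orbits. Passing to $\nu\vee a$ identifies these two orbits by an isomorphism. This is a cover and divides the cardinality by at most $2$, which again proves $(*)$.

Taking $\nu=\hat0$ shows that $a$ is an atom. If $a=\theta$, the interval is empty and $|X|\le p|X/\theta|$, so the lemma holds.

If $a\ne\theta$, let $M$ be the set of $\nu\in(\hat0,\theta)$ with $\nu\vee a=\theta$. By $(*)$, these elements are maximal in the interval and satisfy $|X/\nu|\le p|X/\theta|$. The complement of $M$ is contractible, through $\nu\le\nu\vee a\ge a$. Collapsing it gives
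$$(\hat0,\theta)\simeq\bigvee_{\nu\in M}\Sigma(\hat0,\nu).$$
Induction on $\theta$ finishes the proof. $\square$

*Proof of Proposition 1.1(3).* By bar–cobar duality [Ch], $K=B\mathcal O$ is the commutative cooperad. For $k\ge2$, let $N$ be the nerve of the lattice of equivalence relations on $\{1,\dots,k\}$, modulo the chains that omit the least or the greatest element. Then $\Omega^\bullet K(k)$ is the object of reduced cochains on the pointed simplicial $\Sigma_k$-set $N$, with values in the unit of $\mathcal C$.

Let $G$ be a Sylow $p$-subgroup of $\Sigma_k$. For $H\le G$, the space $N^H$ is the double suspension of the proper part of the lattice of $H$-invariant relations. By Lemma 4.1, its reduced homology vanishes in degrees less than $\log_pk$.

Fix $s<\log_pk$. The functor $G/H\mapsto\widetilde{\mathbb Z}[N^H_\bullet]$ is a complex of finite sums of representable presheaves of abelian groups on the orbit category of $G$. It is exact in degrees $\le s$. Since representables are projective, it has a contracting homotopy in those degrees.

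Apply the additive contravariant functor sending the representable presheaf of $G/H$ to $\mathbf 1^{G/H}\in h\mathrm{Fun}(BG,\mathcal C)$. We obtain $G$-equivariant maps $h$ on $\Omega^\bullet K(k)$ with $dh+hd=\mathrm{id}$ in degrees $\le s$.

The transfer from $G$-maps to $\Sigma_k$-maps is additive and commutes with composition with $\Sigma_k$-maps. Hence
$$d\operatorname{tr}(h)+\operatorname{tr}(h)\,d=\operatorname{tr}(\mathrm{id})\qquad\text{in degrees}\le s .$$
On underlying objects, $\operatorname{tr}(\mathrm{id})$ is multiplication by $[\Sigma_k:G]$, which is invertible because $\mathcal C$ is $p$-local. Thus $\Omega^\bullet K(k)$ is $s$-acyclic whenever $k>p^s$. $\square$

## 5. Koszul duality

Let $K=B\mathcal O$ and use the filtered model. The two lemmas in this section do not require (F). The first is an instance of pronilpotent Koszul duality [FG, 4.1.2]; we recall a proof that works in any characteristic.

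**Lemma 5.1.** *The functor $Q$ is an equivalence from $\mathrm{Alg}_{\mathcal O}(\widehat{\mathrm{Fil}})$ to the category of $K[-]$-coalgebras in $\widehat{\mathrm{Fil}}$. It identifies quasi-free algebras with completed coalgebras. For quasi-free $Z$ we have $QZ\simeq c(\operatorname{gr}^1Z)$.*

*Proof.* By the Barr–Beck theorem [L, 4.7.3.5], it suffices for the first claim to show that $Q$ is conservative and preserves $Q$-split totalizations. The functor $\operatorname{gr}$ on $\widehat{\mathrm{Fil}}$ is conservative and preserves tensor products, limits and colimits. So we may work with positively graded algebras, and then discard all weights above a fixed bound.

Such an algebra $Y$ has the natural finite tower $\tau_n\mathcal O\circ_{\mathcal O}Y$, with layers $\mathcal O_n(QY)$ [HH]. This proves conservativity.

If $Y^\bullet$ is $Q$-split, the tower gives it a finite filtration whose associated graded is a split cosimplicial object. For any symmetric sequence $A$, the map
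$$A_k(\operatorname{Tot}Y^\bullet)\to\operatorname{Tot}A_k(Y^\bullet)$$
inherits a finite filtration. It is an equivalence on associated gradeds, and hence an equivalence.

The skeletal filtration of $QY=|\mathcal O^{\circ\bullet}Y|$ is also finite, because nondegenerate $s$-simplices have arity greater than $s$. Its layers are finite sums of functors of the form $A_kY$. Thus $Q$ preserves the totalization.

Finally, for a positively graded algebra $Y$ we have $(QY)_1=Y_1$. By conservativity, $Y$ is free on $Y_1$ exactly when $QY$ is concentrated in weight one. A complete filtered object with associated graded concentrated in weight one lies in the image of $c$. $\square$

Let $\mathrm{ad}\colon\mathrm{Alg}_{\mathcal O}(\mathcal C)\to\mathrm{Alg}_{\mathcal O}(\widehat{\mathrm{Fil}})$ be left adjoint to $F^1$. This is the completed adic filtration, as used for example in [BM].

**Lemma 5.2.** *There is a natural equivalence of coalgebras $\iota QX\simeq Q\,\mathrm{ad}X$.*

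*Proof.* Work first in $\mathrm{Fil}$, with the uncompleted left adjoint $\mathrm{ad}_0$. The functor $F^1$ is $\mathcal C$-linear and preserves tensor products and colimits, so it commutes with the coalgebra-valued functor $Q$. The unit $X\to F^1\mathrm{ad}_0X$ therefore gives a coalgebra map $QX\to F^1Q\,\mathrm{ad}_0X$.

Its adjoint is a coalgebra map $cQX\to Q\,\mathrm{ad}_0X$. This is an equivalence on free algebras, and both sides preserve colimits, so it is always an equivalence. Now complete. $\square$

*Proof of Theorem B.* Define $\mathcal Z=Q^{-1}\iota$, using Lemma 5.1. By Theorem 3.1 it is fully faithful with the stated image, and $\operatorname{gr}^1\mathcal Z(D)$ is the underlying object of $D$. By Lemma 5.2,
$$\mathrm{Map}(QX,D)\simeq\mathrm{Map}(\mathrm{ad}X,\mathcal Z D)\simeq\mathrm{Map}(X,F^1\mathcal ZD).$$
Hence $\mathrm{prim}\,D\simeq F^1\mathcal ZD$.

For the last assertion, use the pro-model. Since $\iota$ is fully faithful, the adjunctions with left adjoints $Q$ and $\iota Q$ have equivalent units. The first unit is TQ-completion. The second is nilpotent completion, by [H1, Theorem 2.1]. $\square$

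*Proof of Corollary 1.2.* By [H2], the ∞-category of $v_n$-periodic spaces is equivalent to that of spectral Lie algebras in $T(n)$-local spectra. For operad algebras, stabilization is the adjunction $(Q,U)$, and the Goodwillie tower of the identity is $\tau_j\mathcal O\circ_{\mathcal O}(-)$; see [HH, 1.14] and [H2]. Apply Proposition 1.1(3) and Theorem B. $\square$

**Remark 5.3.** Let $\mathcal C$ be the category of modules over a connective $E_\infty$-ring. Suppose that $K(k)$ is $(k-1)$-connective for every $k$, as holds for $K=B\mathrm{Com}$. Then $K^{\circ s}(k)$ is also $(k-1)$-connective, so $\kappa\colon K^{\circ s}C\to\widehat{K^{\circ s}}C$ is an equivalence for connective $C$. Homotopy conilpotence and the conclusion of Lemma 3.3 are then automatic. Without (F), our proof identifies the connective objects of $\mathrm{Conil}_K$ with all quasi-free complete filtered algebras having connective generators.

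## 6. Proof of Theorem C

### Coalgebras that come from no algebra

For a filtered dg algebra $Z$, let $\pi\colon F^1Z\to U(\operatorname{gr}^1Z)$ be the quotient by $F^2Z$.

**Lemma 6.1.** *Suppose that $\pi$ factors, up to homotopy of algebra maps, through $U(g)$, where $g\colon S\to\operatorname{gr}^1Z$ is a chain map that is not surjective on homology. Then $Z$ is not equivalent to $\mathrm{ad}X$ for any $X$.*

*Proof.* On complete filtered algebras, the left adjoint of $Uc$ is $\operatorname{gr}^1Q\simeq\operatorname{gr}^1$, with unit the quotient by $F^2$. Since $F^1Uc=U$, the composite
$$X\to F^1\mathrm{ad}X\xrightarrow{\pi}U(\operatorname{gr}^1\mathrm{ad}X)$$
is adjoint to an equivalence $QX\to\operatorname{gr}^1\mathrm{ad}X$. If $Z\simeq\mathrm{ad}X$, this equivalence would factor through $g$. $\square$

Let $C$ have basis $\alpha,\beta$ in homological degrees $-2$ and $1$. For $\mathcal O=\mathrm{Ass}$ or $\mathrm{Com}$, let $Z$ be the completed free nonunital algebra on $C$, filtered by word length, with differential
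$$d\alpha=\alpha\beta\alpha,\qquad d\beta=0 .$$
Since $\alpha\beta$ has odd degree, $d^2\alpha=\alpha\beta\alpha\beta\alpha-\alpha\beta\alpha\beta\alpha=0$. The algebra $Z$ is quasi-free, with $\operatorname{gr}^1Z=C$.

The homology of $K_2C=\Sigma\mathcal O_2C$ lies in degrees $-3$, $0$ and $3$, so $\gamma_2=0$. The cooperad $H_*K$ is a suspension of the coassociative or Lie cooperad, and is therefore cogenerated in arity two. It follows that $\gamma_k=0$ on homology for all $k\ge2$.

By Theorem B, $Z\simeq\mathcal Z(D)$ for some $D\in\mathrm{Conil}_K$ with underlying object $C$. If $D\simeq QX$, then $Z\simeq\mathrm{ad}X$ by Lemma 5.2. We rule this out with Lemma 6.1.

**The commutative case.** Here $d(\alpha^j)=j\beta\alpha^{j+1}$. The span $S$ of $\beta$ and $\beta\alpha$ is a subalgebra with zero multiplication and zero differential. In characteristic zero its inclusion into $F^1Z$ is a quasi-isomorphism. The restriction of $\pi$ to $S$ is a linear map with image $\mathbb F\beta$, so Lemma 6.1 applies.

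**The associative case.** Put $w_j=(\alpha\beta)^j\alpha$. Then
$$dw_j=\sum_{i=0}^j(-1)^iw_{j+1}=\begin{cases}w_{j+1},&j\text{ even},\\0,&j\text{ odd}.\end{cases}\tag{4}$$
The closed ideal generated by $\alpha^2$, $\beta^2$ and $w_2$ is preserved by $d$. The quotient $B$ has the nine basis elements
$$\beta,\qquad \beta^aw_j\beta^b\quad(a,b,j\in\{0,1\}).$$
By (4), the differential maps the span of the four elements with $j=0$ isomorphically onto the span of the four with $j=1$. So the inclusion of algebras $U(\mathbb F\beta)\to B$ is a quasi-isomorphism. Since $\pi$ factors through $B$, Lemma 6.1 applies.

**The truncated case.** Let $\mathcal O'=\tau_5\mathrm{Ass}$, and let $D'$ be the image of the associative example $D$ under the cooperad map $B\mathrm{Ass}\to B\mathcal O'$. By naturality of $Q$ in the operad, $\iota D'$ corresponds under Lemma 5.1 to $\mathcal O'\circ_{\mathrm{Ass}}Z$. The canonical map from this algebra to $Z/F^6Z$ is an equivalence, as one sees on associated gradeds.

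If $D'\simeq QX$ for an $\mathcal O'$-algebra $X$, then Lemmas 5.1 and 5.2 give $Z/F^6Z\simeq\mathrm{ad}X$. But all products of six elements vanish in $B$. The preceding factorization is therefore one of $\mathcal O'$-algebras, and Lemma 6.1 applies again.

**Failure of conservativity.** In the associative case, let $Z_0\subset Z$ be the completed free algebra on $\beta$. By Theorem B, the inclusion corresponds to a map of conilpotent coalgebras with underlying map $\mathbb F\beta\to C$, which is not an equivalence. We show that $F^1Z_0\to F^1Z$ is nevertheless a quasi-isomorphism.

In any word, each occurrence of $\alpha$ lies in a unique maximal subword of the form $w_j$. Fix the number $r$ of these blocks, and fix the powers of $\beta$ before, between and after them. The corresponding words span a subcomplex isomorphic to a shift of $W^{\otimes r}$, where $W$ is the span of the $w_j$.

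By (4), $W$ is acyclic. Hence the span of all words containing $\alpha$ is acyclic. Its completion is also acyclic, because $d$ raises word length by exactly two. So $\mathrm{prim}$ sends our map to an equivalence. This proves Theorem C(1). $\square$

### A nilpotent algebra that is not TQ-complete

Let $\mathcal O$ be the operad freely generated by one nonsymmetric operation $\mu_n$ of degree zero in each arity $n\ge2$. Put $EY=\bigoplus_{n\ge2}Y^{\otimes n}$. The exact sequence of right modules $0\to E\circ\mathcal O\to\mathcal O\to I\to0$ gives, for every algebra $Y$, a natural cofiber sequence
$$EY\to Y\to QY.\tag{5}$$

Let $X$ have basis $x,y$ in degree zero, with $\mu_2(x,x)=y$ and all other values of the $\mu_n$ on basis elements zero. Every operation of arity at least three vanishes, so $X$ is nilpotent.

Put $Y^\bullet=(UQ)^{\bullet+1}X$, and suppose that $X\to\operatorname{Tot}Y^\bullet$ is an equivalence. The coaugmented object $QX\to QY^\bullet$ is split, so (5) gives an equivalence
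$$EX\xrightarrow{\ \simeq\ }\operatorname{Tot}EY^\bullet.\tag{6}$$
Its retracts $X^{\otimes n}\to\operatorname{Tot}(Y^\bullet)^{\otimes n}$ are then equivalences too.

Represent the underlying diagram $X\to Y^\bullet$ by a strict coaugmented cosimplicial chain complex, and compute totalizations by product total complexes. By (5), $y$ maps to zero in $H_0(Y^0)$. Its image in $\operatorname{Tot}Y^\bullet$ is therefore represented by a cycle $z$ whose component in cosimplicial degree zero vanishes.

The Alexander–Whitney power $z^n\in\operatorname{Tot}(Y^\bullet)^{\otimes n}$ represents the image of $y^{\otimes n}$, which is nonzero. It vanishes in cosimplicial degrees below $n$. The sum $\sum_{n\ge2}z^n$ is thus finite in each cosimplicial degree, and defines a cycle in $\operatorname{Tot}EY^\bullet$.

For every $n\ge2$, this cycle projects to a nonzero class of $\operatorname{Tot}(Y^\bullet)^{\otimes n}$. A class coming from the direct sum $EX$ has only finitely many nonzero projections. This contradicts (6) and proves Theorem C(2). $\square$
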